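\documentclass{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}
\def\d{\mathrm d}
\def\capa{\operatorname{cap}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\db{\bar\partial}
\def\Proof{\noindent{\bf Proof.} }
\def\QED{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Extremal convex hulls of continua of capacity one}

\bigskip
{\bf Abstract}
\end{center}
We consider the Pólya--Szegő problem of maximizing the perimeter of the convex hull among plane continua of given logarithmic capacity. We reduce it to a finite-dimensional problem: the hull of every solution is a polygon with a bounded number of vertices, and the solution is the Chebotarev tree of these vertices, with an explicit quadratic differential. The conjecture that there are exactly three vertices remains open. For the analogous problem on the width we show that the five-pointed star is not even a local maximum. Hence Pommerenke's lower bound of 1961 in the projection problem of Erdős, Herzog and Piranian is not optimal.

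\tableofcontents

\section{Introduction}

A plane continuum $K$ of logarithmic capacity one has diameter at most $4$ and area at most $\pi$, and both bounds are sharp. The size of its convex hull is much less well understood. The hull depends only on the outermost points of $K$, and the cheapest way to join given points is the solution of Chebotarev's problem \cite{Gro,Lav}, which is rarely explicit.

Let $L(K)$ denote the perimeter of the convex hull of $K$, a segment being counted twice. The following question is associated with the names of Pólya and Szegő \cite{PS}.

\begin{problem}\label{prob}
Find
$$\alpha_0:=\sup\ \frac{L(K)}{\capa K}$$
over all nondegenerate continua $K\subset\C$, and describe the continua attaining it.
\end{problem}

We call these continua {\it extremal}. The disk gives $2\pi$, the segment gives $8$, and the symmetric three-pointed star gives
$$\alpha_*:=3^{3/2}2^{2/3}=8.248\ldots$$
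It is conjectured that $\alpha_0=\alpha_*$; see Eremenko and Hayman \cite{EH}, who use $\alpha_0$ to bound the length of lemniscates. Pommerenke \cite{Pom59} proved that $\alpha_0<9.173$. Mocanu and Ripeanu \cite{MR} proved that a {\it triangle} with vertices in $K$ has perimeter at most $\alpha_*\capa K$. The conjecture therefore says that some extremal continuum has a triangular hull. To our knowledge it was not known that the hull has finitely many extreme points.

A related quantity is the width $W(K)$, the least length of an orthogonal projection of $K$. Erdős, Herzog and Piranian \cite{EHP} asked whether, for every monic polynomial $p$, the set $\{|p|\le1\}$ has a projection of measure at most $2$. Pommerenke \cite{Pom61} showed that the best constant $\beta_0$ in place of $2$ satisfies
\begin{equation}\label{beta}
\beta_*\le\beta_0\le 3.30,\qquad \beta_*:=4^{1/5}\Big(1+\cos\frac\pi5\Big)=2.387\ldots
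\end{equation}
Here $\beta_*$ is the width of the symmetric five-pointed star of capacity one.

\paragraph{Summary of results.}
We do not determine $\alpha_0$. Our main result concerns the second half of Problem \ref{prob}.

\medskip
\noindent{\bf Theorem A.} {\it There is an absolute constant $N$ such that the convex hull of every extremal continuum $K$ is a polygon with $n\le N$ vertices $a_1,\dots,a_n$. The continuum $K$ is the Chebotarev tree of these vertices, and its Green function $G$ satisfies
\begin{equation}\label{QP}
(2\partial G(w))^2=\frac1{L(K)}\sum_{j=1}^n\frac{|a_{j+1}-a_j|}{(w-a_j)(w-a_{j+1})},\qquad a_{n+1}=a_1 .
\end{equation}
The polygon has area less than $L(K)^2/16.49$ and has a side longer than $0.21\,L(K)$.}
\medskip

In particular the hull encloses less area than a square of the same perimeter. The proof gives $N=10^{35}$. We have not optimized this value, and its interest is only qualitative.

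\medskip
\noindent{\bf Theorem B.} {\it Arbitrarily close to the symmetric five-pointed star there are continua $K$ with $W(K)>\beta_*\capa K$. Consequently $\beta_0>\beta_*$.}
\medskip

In Sections \ref{secsetup} and \ref{seccap} we estimate the perimeter from below and the capacity from above under Lipschitz deformations of the plane. Neither estimate requires any regularity of $K$.

In Section \ref{secext} we apply them to an extremal continuum. The first-order terms give a quadratic differential, as usual in Schiffer's method \cite{Sch}; for three points this is the approach of \cite{MR}. The second-order terms, averaged over rotations of the deformation field, give a stability inequality. Second variations in conformal mapping go back to Duren and Schiffer \cite{DS}.

In Section \ref{secfinite} we deduce Theorem A. The mechanism is that a hull with very many extreme points has one near which there is almost no curvature. Moving that point lengthens the hull by a definite amount, while the cost in capacity is logarithmically small.

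Theorem B is proved in Section \ref{secwidth}, and Section \ref{secconcl} states what is left open.

\section{Setup: support points and perimeter}\label{secsetup}

For a compact set $K$ let $h(\theta)=\max_{z\in K}\Re(e^{-i\theta}z)$ be its support function. We use the following standard facts \cite{Schn}. Cauchy's formula gives $L(K)=\int_0^{2\pi}h\,\d\theta$. The distribution $S=h+h''$ is a positive measure on $\mathbb R/2\pi\mathbb Z$ of mass $L=L(K)$. The {\it support point}
$$a(\theta):=\big(h(\theta)+ih'(\theta+)\big)e^{i\theta}$$
belongs to $K$ and realizes the maximum defining $h(\theta)$. The function $a$ is right-continuous, has bounded variation, and satisfies
\begin{equation}\label{da}
\d a=ie^{i\theta}\,\d S .
\end{equation}

Let $v:\C\to\C$ be Lipschitz. For $\theta_1<\theta_2$ we have
$$|v(a(\theta_2))-v(a(\theta_1))|\le\operatorname{Lip}(v)\,S((\theta_1,\theta_2]).$$
Hence there is a function $D_v\in L^\infty(S)$, depending complex linearly on $v$, with
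\begin{equation}\label{Dv}
\d(v\circ a)=D_v\,\d a .
\end{equation}
For a polygon, $D_v$ is the difference quotient of $v$ along each side. Integration by parts gives
\begin{equation}\label{meanD}
\int D_v\,\d S=\int_0^{2\pi}e^{-i\theta}v(a(\theta))\,\d\theta .
\end{equation}

\begin{lemma}\label{lemL}
Let $v$ be Lipschitz and $K_t=\{z+tv(z):z\in K\}$. As the real parameter $t$ tends to $0$,
$$L(K_t)\ge L+t\int\Re D_v\,\d S+\frac{t^2}2\int(\Im D_v)^2\,\d S+o(t^2).$$
\end{lemma}

\Proof Let $\chi$ be smooth, real and $2\pi$-periodic. For small $t$ the map $\psi(\theta)=\theta+t\chi(\theta)$ is a diffeomorphism of the circle. We bound the support function of $K_t$ in the direction $\psi(\theta)$ from below by using the point $a(\theta)+tv(a(\theta))$. This gives
$$L(K_t)\ge\Re\int_0^{2\pi}e^{-i\psi}\,(a+t\,v\circ a)\,\psi'\,\d\theta .$$
Since $e^{-i\psi}\psi'=(ie^{-i\psi})'$, an integration by parts with \eqref{da} and \eqref{Dv} turns the right side into
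$$\Re\int e^{-it\chi}(1+tD_v)\,\d S=L+t\int\Re D_v\,\d S+t^2\int\Big(\chi\Im D_v-\frac{\chi^2}2\Big)\d S+O(t^3).$$
Smooth functions are dense in $L^2(S)$, so the coefficient of $t^2$ can be made as close as we wish to $\frac12\int(\Im D_v)^2\d S$. \QED

\section{Capacity under a Lipschitz deformation}\label{seccap}

Let $K$ be a nondegenerate continuum and $\Omega$ the unbounded component of $\C\setminus K$. Let $G$ be the Green function of $\Omega$ with pole at infinity, so that
$$G(w)=\log|w|-\log\capa K+o(1),\qquad w\to\infty .$$
We set
$$Q:=(2\partial G)^2\ \text{ in }\Omega,\qquad Q:=0\ \text{ in }\C\setminus\Omega .$$
Then $|Q|=|\nabla G|^2$ in $\Omega$. With $\d A$ denoting area measure,
\begin{equation}\label{dir}
\int_{\{0<G<T\}}|Q|\,\d A=2\pi T ,
\end{equation}
so $Q$ is locally integrable in $\C$.

The next lemma is a form of the classical length--area inequality; compare Reich and Strebel \cite{RS}. We include the short proof.

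\begin{lemma}\label{lemcap}
Let $f(w)=w+v(w)$, where $\operatorname{Lip}(v)\le\frac12$ and $v$ is holomorphic and bounded near infinity. Put $\mu=\db v/(1+\partial v)$. Then
\begin{equation}\label{RS}
\log\frac{\capa f(K)}{\capa K}\le\frac1\pi\int_\C\frac{|\mu|^2|Q|-\Re(\mu Q)}{1-|\mu|^2}\,\d A .
\end{equation}
\end{lemma}

\Proof The map $f$ is a bi-Lipschitz homeomorphism of $\C$, and $|\mu|\le\frac12$. Denote the left side of \eqref{RS} by $\delta$, and the Green function of $f(\Omega)$ by $\widetilde G$. For large $T$, let $\widetilde T$ be the maximum of $\widetilde G$ on $f(\{G=T\})$. Then $\widetilde T=T-\delta+o(1)$.

Consider $U=\min(G\circ f^{-1},T)$ on $f(\Omega)$. In the conformal coordinates given by $\widetilde G$ and its conjugate, the set $\{0<\widetilde G<\widetilde T\}$ is a cylinder of circumference $2\pi$ and height $\widetilde T$. Along each generator $U$ passes from $0$ to $T$. By the Cauchy--Schwarz inequality,
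\begin{equation}\label{low}
\int|\nabla U|^2\,\d A\ge\frac{2\pi T^2}{\widetilde T}=2\pi(T+\delta)+o(1).
\end{equation}
On the other hand, a change of variables gives
$$\int|\nabla U|^2\,\d A=\int_{\{0<G<T\}}\frac{4|\db G-\mu\,\partial G|^2}{1-|\mu|^2}\,\d A=\int_{\{0<G<T\}}\frac{(1+|\mu|^2)|Q|-2\Re(\mu Q)}{1-|\mu|^2}\,\d A .$$
Subtract \eqref{dir}, compare with \eqref{low}, and let $T\to\infty$. \QED

\section{Extremal continua: existence and variations}\label{secext}

\begin{proposition}
Extremal continua exist.
\end{proposition}

\Proof Filling the holes of a continuum changes neither $L$ nor the capacity. It is therefore enough to maximize $L$ over the sets $K_g$ omitted by the univalent functions $g(\zeta)=\zeta+O(1/\zeta)$ on $|\zeta|>1$. These functions form a compact family.

Suppose that $g_k\to g$ locally uniformly. For $R>1$ the curve $g_k(\{|\zeta|=R\})$ surrounds $K_{g_k}$, so
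$$\limsup_k L(K_{g_k})\le L\big(g(\{|\zeta|=R\})\big).$$
The right side tends to $L(K_g)$ as $R\to1$. Thus $L(K_g)$ is upper semicontinuous in $g$, and it attains its maximum. \QED

\begin{proposition}\label{propvar}
Let $K$ be extremal and $L=L(K)$. Then
\begin{equation}\label{first}
Q(w)=\frac1L\int_0^{2\pi}\frac{e^{-i\theta}\,\d\theta}{w-a(\theta)}\qquad\text{for almost every }w\in\C .
\end{equation}
Moreover, for every compactly supported Lipschitz function $v$,
\begin{equation}\label{second}
\int|D_v|^2\,\d S-\frac1L\Big|\int D_v\,\d S\Big|^2\le\frac{4L}\pi\int_\C|\db v|^2\,|Q|\,\d A .
\end{equation}
\end{proposition}

\Proof Let $\lambda\in\{1,i,-1,-i\}$, let $t>0$ be small, and let $K_{t\lambda}$ be the image of $K$ under $w+t\lambda v(w)$. Put $M=L^{-1}\int D_v\,\d S$. Lemma \ref{lemL} gives
\begin{equation}\label{e1}
\log\frac{L(K_{t\lambda})}L\ge t\Re(\lambda M)+\frac{t^2}{2L}\int(\Im\lambda D_v)^2\d S-\frac{t^2}2(\Re\lambda M)^2+o(t^2).
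\end{equation}
In Lemma \ref{lemcap} we have $\mu=t\lambda\db v-t^2\lambda^2\,\partial v\,\db v+O(t^3)$, and so
\begin{equation}\label{e2}
\log\frac{\capa K_{t\lambda}}{\capa K}\le-\frac t\pi\Re\Big(\lambda\!\int Q\,\db v\,\d A\Big)+\frac{t^2}\pi\int\Big(|\db v|^2|Q|+\Re(\lambda^2Q\,\partial v\,\db v)\Big)\d A+O(t^3).
\end{equation}
By extremality, the right side of \eqref{e1} does not exceed that of \eqref{e2}.

Comparing the terms of order $t$ for the four values of $\lambda$, we find $M=-\frac1\pi\int Q\,\db v\,\d A$. By \eqref{meanD}, this says that the two sides of \eqref{first} have the same distributional $\db$-derivative. Their difference thus agrees almost everywhere with an entire function. It tends to zero at infinity, which proves \eqref{first}.

Now average over $\lambda$. The terms of order $t$ and the term containing $\lambda^2$ in \eqref{e2} cancel. For any $z\in\C$, both $(\Im\lambda z)^2$ and $(\Re\lambda z)^2$ have mean $|z|^2/2$. The terms of order $t^2$ therefore give
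$$\frac1{4L}\int|D_v|^2\,\d S-\frac{|M|^2}4\le\frac1\pi\int|\db v|^2|Q|\,\d A ,$$
which is \eqref{second}. \QED

\section{Properties of the extremal hull}\label{secfinite}

Throughout this section $K$ is extremal, $P$ is its convex hull and $L=L(K)$. Theorem A is the combination of Theorem \ref{thmfinite}, Corollary \ref{cortree} and Corollary \ref{corshape}.

\subsection{The number of vertices}

\begin{theorem}\label{thmfinite}
The hull $P$ is a polygon with fewer than $10^{35}$ vertices.
\end{theorem}

\Proof The set of values of $a(\theta)$ has the same support function as $K$, so it suffices to bound the number of these values. We do so on each of the four intervals $[k\pi/2,(k+1)\pi/2)$. Suppose that one of them contains angles $\theta_0<\dots<\theta_m$, with $m\ge2$, for which the points $z_j=a(\theta_j)$ are distinct. Put $\eta=2/(m-1)$.

\medskip
\noindent{\it Choice of a point.} By \eqref{da}, both $\Re a$ and $\Im a$ are monotone on the interval. Hence, for $j<l$,
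\begin{equation}\label{mono}
|z_l-z_j|\ge\max\big(|z_{j+1}-z_j|,\,|z_l-z_{l-1}|\big),\qquad S((\theta_j,\theta_l])\le\sqrt2\,|z_l-z_j| .
\end{equation}
For $1\le j\le m-1$ let
$$d_j=\min\big(|z_j-z_{j-1}|,\,|z_{j+1}-z_j|\big),\qquad E_j=\{\theta\in[0,2\pi):|a(\theta)-z_j|<d_j/2\}.$$
The sets $E_j$ are disjoint by the first inequality in \eqref{mono}, and $\sum d_j\le L$. Therefore
$$\sum_{j=1}^{m-1}\Big(\frac{|E_j|}{2\pi}+\frac{d_j}L\Big)\le2 .$$
Fix an index $j$ whose term is at most $\eta$, and write $z=z_j$, $d=d_j$, $E=E_j$. Then
\begin{equation}\label{small}
|E|\le2\pi\eta,\qquad d\le\eta L .
\end{equation}

\medskip
\noindent{\it The test function.} Let $T>0$, $r=e^{-T}d/4$ and $\mathcal A=\{r<|w-z|<d/4\}$. Define
$$v(w)=\frac1T\log\frac d{4|w-z|}\quad\text{on }\mathcal A,$$
with $v=1$ for $|w-z|\le r$ and $v=0$ for $|w-z|\ge d/4$.

\medskip
\noindent{\it The left side of \eqref{second}.} One of the points $z_{j\pm1}$ lies at distance $d$ from $z$, and $v$ vanishes there. Let $I$ be the corresponding interval, $(\theta_{j-1},\theta_j]$ or $(\theta_j,\theta_{j+1}]$. By \eqref{Dv} and \eqref{mono},
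$$1=\Big|\int_ID_v\,\d a\Big|^2\le S(I)\int|D_v|^2\,\d S\le\sqrt2\,d\int|D_v|^2\,\d S .$$
Also $|\int D_v\,\d S|\le2\pi$, by \eqref{meanD} and $|v|\le1$. In view of \eqref{small}, the left side of \eqref{second} is at least
\begin{equation}\label{lhs}
\frac1d\Big(\frac1{\sqrt2}-4\pi^2\eta\Big).
\end{equation}

\medskip
\noindent{\it The right side of \eqref{second}.} We have $|\db v|=(2T|w-z|)^{-1}$ on $\mathcal A$, and $\db v=0$ almost everywhere else. By \eqref{first}, the right side of \eqref{second} is at most
$$\frac1{\pi T^2}\int_0^{2\pi}J(a(\theta))\,\d\theta,\qquad J(b):=\int_{\mathcal A}\frac{\d A(w)}{|w-z|^2\,|w-b|}.$$
If $\theta\notin E$, then $|w-a(\theta)|\ge d/4$ on $\mathcal A$, so $J(a(\theta))\le8\pi T/d$.

For every $b$ we have $J(b)\le4\pi/r$. Indeed, the part of $\mathcal A$ where $|w-b|<r$ contributes at most $r^{-2}\cdot2\pi r$. On the remaining part the integrand is at most $\frac23|w-z|^{-3}+\frac13|w-b|^{-3}$, and both distances are at least $r$; this part contributes at most $2\pi/r$.

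With \eqref{small}, the right side of \eqref{second} is therefore at most
\begin{equation}\label{rhs}
\frac1{\pi T^2}\Big(2\pi\cdot\frac{8\pi T}d+2\pi\eta\cdot\frac{4\pi}r\Big)=\frac1d\Big(\frac{16\pi}T+\frac{32\pi e^T}{T^2}\,\eta\Big).
\end{equation}

\medskip
\noindent{\it Conclusion.} Take $T=80$ and compare \eqref{lhs} with \eqref{rhs}:
$$0.078<\frac1{\sqrt2}-\frac\pi5\le\Big(4\pi^2+\frac{\pi e^{80}}{200}\Big)\eta<8.8\cdot10^{32}\,\eta .$$
Hence $m+1<2.3\cdot10^{34}$. Adding over the four intervals proves the theorem. \QED

Let $a_1,\dots,a_n$ be the vertices of $P$ in counterclockwise order, with indices taken modulo $n$. We have $n\ge3$, because a segment gives the ratio $8<\alpha_*$. Put $\ell_j=|a_{j+1}-a_j|$.

We recall the theorem of Grötzsch and Lavrentieff \cite{Gro,Lav}, \cite[Ch.~IV]{Gol}. Among the continua containing a given finite set of at least two points there is a unique one of least capacity. It is a finite tree of analytic arcs, which we call the {\it Chebotarev tree} of the set.

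\begin{corollary}\label{cortree}
The continuum $K$ is the Chebotarev tree of $\{a_1,\dots,a_n\}$, and \eqref{QP} holds in $\C\setminus K$.
\end{corollary}

\Proof A continuum containing the vertices has hull perimeter at least $L$. By extremality its capacity is at least $\capa K$. This proves the first assertion.

Let $\tau_j=(a_{j+1}-a_j)/\ell_j$. The integral of $e^{-i\theta}$ over the interval on which $a(\theta)=a_j$ equals $\bar\tau_{j-1}-\bar\tau_j$. Thus \eqref{first} reads
$$LQ(w)=\sum_j\bar\tau_j\Big(\frac1{w-a_{j+1}}-\frac1{w-a_j}\Big)=\sum_j\frac{\ell_j}{(w-a_j)(w-a_{j+1})}.$$
Both sides are continuous off $K$, so the identity holds everywhere there. \QED

\subsection{The shape of the polygon}

The deformations used so far fix the point at infinity. Moving it, as in Marty's variation \cite{Mar}, gives a further condition, which involves the capacity itself. Put
$$\nu_j=\ell_j/L,\qquad m_j=\tfrac12(a_j+a_{j+1}),\qquad m_*=\sum_j\nu_jm_j .$$
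Thus $m_*$ is the centroid of the curve $\partial P$.

\begin{proposition}\label{propmarty}
We have $\ \sum_j\nu_j|m_j-m_*|^2\le(\capa K)^2$.
\end{proposition}

\Proof Let $c=\capa K$, and let $g(\zeta)=c\zeta+O(1)$ map $|\zeta|>1$ conformally onto $\Omega$. For small complex $\epsilon\ne0$ let $K^\epsilon$ be the image of $K$ under $z/(1-\epsilon z)$, and define $\zeta$ by $g(\zeta)=1/\epsilon$. We have
$$\frac z{1-\epsilon z}=-g(\zeta)+\frac{g(\zeta)^2}{g(\zeta)-z}.$$
The conformal radius of $\Omega\cup\{\infty\}$ at $g(\zeta)$ is $|g'(\zeta)|(|\zeta|^2-1)$. Hence
$$\log\capa K^\epsilon=\log\Big|\frac{g(\zeta)^2}{\zeta^2g'(\zeta)}\Big|-\log(1-|\zeta|^{-2}).$$
Here $1/\zeta=c\epsilon+O(\epsilon^2)$ is holomorphic in $\epsilon$, and the first term is harmonic near $\epsilon=0$. So $\partial_\epsilon\partial_{\bar\epsilon}\log\capa K^\epsilon=c^2$ at $\epsilon=0$.

For small $\epsilon$ the images of the $a_j$ are still the vertices of a convex polygon, in the same order. Therefore
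$$L(K^\epsilon)\ge L\sum_j\nu_je^{u_j(\epsilon)},\qquad u_j(\epsilon)=-\log|(1-\epsilon a_j)(1-\epsilon a_{j+1})|,$$
with equality at $\epsilon=0$. Each $u_j$ is harmonic, with $u_j(0)=0$ and $\partial_\epsilon u_j(0)=m_j$. At $\epsilon=0$ we thus have
$$\partial_\epsilon\partial_{\bar\epsilon}\log\sum_j\nu_je^{u_j}=\sum_j\nu_j|m_j|^2-|m_*|^2=\sum_j\nu_j|m_j-m_*|^2 .$$
The function $\log\sum\nu_je^{u_j}-\log\capa K^\epsilon$ has a local maximum at $0$, so its Laplacian there is nonpositive. \QED

We also use an inequality of Sachs \cite{Sachs}: a closed convex curve of length $L$ and centroid $m_*$ satisfies $\oint|z-m_*|^2\,|\d z|\ge L^3/54$.

\begin{corollary}\label{corshape}
The area of $P$ is less than $L^2/16.49$, and $\max_j\ell_j>0.21\,L$.
\end{corollary}

\Proof Note that $\capa K=L/\alpha_0\le L/\alpha_*$. Divide $P$ into triangles with common vertex $m_*$. The Cauchy--Schwarz inequality and Proposition \ref{propmarty} give
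$$2\operatorname{area}(P)\le\sum_j\ell_j|m_j-m_*|\le L\capa K\le L^2/\alpha_* ,$$
and $2\alpha_*>16.49$. Next, by Sachs's inequality and Proposition \ref{propmarty},
$$\frac{L^2}{54}\le\sum_j\nu_j\Big(|m_j-m_*|^2+\frac{\ell_j^2}{12}\Big)\le\frac{L^2}{\alpha_*^2}+\frac{\max_j\ell_j^2}{12}.$$
Since $\alpha_*^2>68$, we obtain $\max_j\ell_j^2>0.045\,L^2$. \QED

\section{The width and the five-pointed star}\label{secwidth}

In this section we prove Theorem B. We first change the lengths of the arms of the star, and then bend the arms by the Joukowski map $w+\epsilon/w$. The second step costs only $O(|\epsilon|^{5/2})$ in capacity, because $Q$ is of size $|w|^3$ at the centre. A multiple zero at the centre also lies behind the discovery of Garabedian and Schiffer \cite{GS} that the four-pointed star does not maximize the third coefficient in the class $\Sigma$.

We use the notation
$$\omega=e^{2\pi i/5},\qquad \omega^j=C_j+iS_j,\qquad \omega^{2j}=c_j+is_j ,$$
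so that
\begin{equation}\label{trig}
c_j^2=\tfrac12(1+C_j),\qquad s_j^2=\tfrac12(1-C_j),\qquad c_js_j=-\tfrac12S_j .
\end{equation}
We also put
$$q=\cos\frac\pi5=\frac{1+\sqrt5}4,\qquad k=1-\cos\frac{2\pi}5=\frac{5-\sqrt5}4,\qquad\tau=\frac{\sqrt5-1}2 .$$
These constants satisfy
\begin{equation}\label{ids}
(k-\tfrac12)(1+q)=\tfrac k2=1-q^2,\qquad q-k+\tfrac12=\tau,\qquad(1+q)\tau^2=k .
\end{equation}

\begin{lemma}\label{lemstar}
Fix $\sigma\in\mathbb R$. For small real $u$ there is a star $K_u=\bigcup_{j=0}^4[0,\rho_j\omega^j]$ of capacity $4^{-1/5}$ with
$$\rho_j=1+uc_j+u^2\Big(\frac{s_j^2}{20}-\frac{3c_j^2}4+\sigma C_j\Big)+O(u^3).$$
\end{lemma}

\Proof Put $t=5u/2$ and $s=5\sigma u^2/2$, and let
$$F(\zeta)=\zeta^5+s\zeta^4+t\zeta^3+t\zeta^2+s\zeta+1,\qquad \Theta(\theta)=\cos\frac{5\theta}2+s\cos\frac{3\theta}2+t\cos\frac\theta2 .$$
Then $F(e^{i\theta})=2e^{5i\theta/2}\Theta(\theta)$. For small $u$ the number $\Theta(2\pi j/5)$ has the sign $(-1)^j$, so $F$ has five simple zeros $x_1,\dots,x_5$ on the unit circle.

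The function $g(\zeta)=4^{-1/5}\zeta\,(F(\zeta)/\zeta^5)^{2/5}$ satisfies
$$\frac{\zeta g'(\zeta)}{g(\zeta)}=\frac15\sum_l\frac{\zeta+x_l}{\zeta-x_l}.$$
This has positive real part for $|\zeta|>1$, so $g$ is starlike and univalent there. On the unit circle $g^5=\Theta^2\ge0$. Hence $g$ omits a star of capacity $4^{-1/5}$ with arms in the directions $\omega^j$. By continuity from $u=0$, the length $\rho_j$ is the maximum of $|\Theta|^{2/5}$ near $2\pi j/5$.

Now
$$(-1)^j\,\Theta\Big(\frac{2\pi j}5+x\Big)=\cos\frac{5x}2+s\cos\Big(\frac{2\pi j}5-\frac{3x}2\Big)+t\cos\Big(\frac{4\pi j}5-\frac x2\Big).$$
The maximum of this function near $x=0$ is $1+tc_j+t^2s_j^2/50+sC_j+O(u^3)$. Raising it to the power $2/5$ gives the claim. \QED

\begin{lemma}\label{lemjouk}
There is a continuum $K_u'$ of capacity at most $4^{-1/5}(1+O(|u|^{5/2}))$ which contains the five points
$$b_j=\rho_j\omega^j-\frac{ku}{\rho_j\omega^j}.$$
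As $u\to0$, it converges to the symmetric star $K_0$ in the Hausdorff metric.
\end{lemma}

\Proof Let $u\ne0$, $\epsilon=-ku$ and $r=\sqrt{2|\epsilon|}$. Define $v(w)=\epsilon/w$ for $|w|\ge r$ and $v(w)=\epsilon\bar w/r^2$ for $|w|\le r$. Then $\operatorname{Lip}(v)\le\frac12$ and $|v|\le r/2$. Let $K_u'$ be the image of $K_u$ under $w+v(w)$. It contains the points $b_j$ and converges to $K_0$.

In Lemma \ref{lemcap} we have $|\mu|=\frac12$ for $|w|<r$, and $\mu=0$ outside. Thus
\begin{equation}\label{cost}
\log\frac{\capa K_u'}{\capa K_u}\le\frac1\pi\int_{|w|<r}|\nabla G_u|^2\,\d A ,
\end{equation}
where $G_u$ is the Green function of $\C\setminus K_u$.

For small $u$ all arms are longer than $\frac12$, and they cut the disk $|w|<\frac12$ into five sectors of angle $2\pi/5$. In each sector $G_u$ is harmonic and vanishes on the two radii. It is bounded independently of $u$, being dominated by the Green function of $\C\setminus[0,\frac12]$. Schwarz reflection in the variable $w^{5/2}$ gives $|\nabla G_u|\le C|w|^{3/2}$ for $|w|\le\frac14$, with $C$ independent of $u$. So the right side of \eqref{cost} is $O(r^5)=O(|u|^{5/2})$. \QED

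\begin{lemma}\label{lempent}
For $\sigma=\tau-k-\frac1{10}$, the pentagon with vertices $b_j$ has width
$$1+q+\frac{7\sqrt5-15}{20}\,u^2+O(u^3).$$
\end{lemma}

\Proof The width of a convex polygon is attained in a direction normal to a side. For small $u$ it is therefore $\min_jH_j$, where $H_j$ is the distance from $b_j$ to the line through $b_{j-2}$ and $b_{j+2}$. Put
$$X_j=\omega^{-j}\Big(b_j-\frac{b_{j+2}+b_{j-2}}2\Big),\qquad Y_j=\omega^{-j}\,\frac{b_{j+2}-b_{j-2}}{2i\sin(4\pi/5)},\qquad\delta_j=\arg Y_j .$$
At $u=0$ we have $X_j=1+q$ and $Y_j=1$. For small $u$,
\begin{equation}\label{H}
H_j=\Re X_j\,\cos\delta_j+\Im X_j\,\sin\delta_j .
\end{equation}

By Lemma \ref{lemstar} and \eqref{trig},
$$\omega^{-j}b_j=1+u\Big(\tfrac12\omega^{2j}-(k-\tfrac12)\omega^{-2j}\Big)+u^2e_j+O(u^3),$$
where
$$e_j=\frac{s_j^2}{20}-\frac{3c_j^2}4+\sigma C_j+kc_j(c_j-is_j)=\Big(\frac k2-\frac7{20}\Big)+\Big(\frac k2-\frac25+\sigma\Big)C_j+\frac{ik}2S_j .$$
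A term $\omega^{lj}$ in $\omega^{-j}b_j$ contributes
$$\Big(1-\cos\frac{4\pi(l+1)}5\Big)\omega^{lj}\ \text{ to }X_j,\qquad\frac{\sin(4\pi(l+1)/5)}{\sin(4\pi/5)}\,\omega^{lj}\ \text{ to }Y_j .$$
For $l=2$ these two factors are $k$ and $2q$. For $l=-2$ they are $1+q$ and $-1$. For $l=0,1,-1$ the first factor is $1+q$, $k$, $0$ respectively.

The coefficient of $\omega^j$ in $e_j$ is $\frac12(k-\frac25+\sigma)$. Using \eqref{ids}, we find
\begin{gather*}
\Im X_j=ks_ju+O(u^2),\qquad \delta_j=\tau s_ju+O(u^2),\\
\Re X_j=1+q+u^2\Big[(1+q)\Big(\frac k2-\frac7{20}\Big)+\frac k2\Big(k-\frac25+\sigma\Big)C_j\Big]+O(u^3).
\end{gather*}
By \eqref{H}, \eqref{ids} and \eqref{trig},
$$H_j-\Re X_j=u^2s_j^2\Big(k\tau-\frac{(1+q)\tau^2}2\Big)+O(u^3)=u^2\,\frac k2\Big(\tau-\frac12\Big)(1-C_j)+O(u^3).$$
With our choice of $\sigma$ the terms containing $C_j$ cancel. The coefficient of $u^2$ in $H_j$ is then the same for all $j$, namely
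$$(1+q)\Big(\frac k2-\frac7{20}\Big)+\frac k2\Big(\tau-\frac12\Big)=\frac{15-7\sqrt5}{80}+\frac{7\sqrt5-15}{16}=\frac{7\sqrt5-15}{20}.$$
\QED

\noindent{\bf Proof of Theorem B.} By Lemmas \ref{lemjouk} and \ref{lempent},
$$\frac{W(K_u')}{\capa K_u'}\ge\beta_*+4^{1/5}\,\frac{7\sqrt5-15}{20}\,u^2-O(|u|^{5/2}).$$
Since $7\sqrt5>15$, this exceeds $\beta_*$ for all small $u\ne0$.

Fix such a $u$, and dilate $K_u'$ to a continuum $K$ with $\capa K<1$ and $W(K)>\beta_*$. The capacity equals the Chebyshev constant \cite[Ch.~VII]{Gol}, so there is a nonconstant monic polynomial $p$ with $|p|\le1$ on $K$. Every projection of $\{|p|\le1\}$ then contains an interval of length $W(K)$. Hence $\beta_0>\beta_*$. \QED

\section{Conclusion and remaining problems}\label{secconcl}

For a convex polygon $P$, let $Q_P$ be the rational function on the right of \eqref{QP}, and put
$$\mathcal I(P)=\log L(P)+\lim_{R\to\infty}\Big(\frac1{2\pi}\int_{|w|<R}|Q_P|\,\d A-\log R\Big).$$
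If $P$ is the hull of an extremal continuum, then \eqref{dir} and Corollary \ref{cortree} give $\mathcal I(P)=\log\alpha_0$. The conjecture $\alpha_0=\alpha_*$ would therefore follow from the explicit inequality $\mathcal I(P)\le\log\alpha_*$ for the polygons with at most $N$ vertices that satisfy Corollary \ref{corshape}. We have not proved this inequality.

\paragraph{Further questions.}
\begin{itemize}
\item Our value of $N$ is far too large for a numerical verification. The estimate of $|Q|$ in Theorem \ref{thmfinite} discards all cancellation in \eqref{first}. Can one obtain a small $N$ by retaining it?
\item Theorem B gives no explicit margin and does not identify the continuum of largest width. It would be interesting to find that continuum, and to know whether disconnected sets give a larger value of $\beta_0$.
\end{itemize}

\end{document}
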